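\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{On the multicolor Ramsey numbers of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tree on $t$ vertices whose smaller bipartition class has $t_2$ vertices, and let $R_r(T)$ be its $r$-color Ramsey number. The Erd\H os--S\'os theorem gives $R_r(T)\le r(t-2)+2$. For $r\ge3$, the coefficient $r$ has been improved only for special families such as paths and double stars.

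We prove the following for all $\ep>0$, all $r\ge r_0(\ep)$ and all large trees with $t_2\ge\ep t$, with no restriction on the maximum degree.
\begin{itemize}
\item If $t_2\le(\frac12-\ep)t$, then $R_r(T)\le(r-1+o(1))t$. This is asymptotically tight if and only if an affine plane of order $r-1$ exists.
\item In all cases $R_r(T)\le(r-\frac12+\ep)t$. If the matching number of $T$ is at most $(\frac12-\ep)t$, then $R_r(T)\le(r-1+\ep)t$.
\end{itemize}
It follows that, for every large $r$, almost all trees satisfy $|R_r(T)/t-(r-1)|\le\ep$.
\end{abstract}

\section{Introduction}

Throughout, $T$ is a tree on $t$ vertices, $t_1\ge t_2$ are the orders of its bipartition classes, and $\nu(T)$ is its matching number. So $\nu(T)\le t_2\le t/2$. The double star $S_{n,m}$ consists of two adjacent vertices carrying $n$ and $m$ leaves. We write $R_r(T)$ for the least $N$ such that any coloring of the edges of $K_N$ with $r$ colors contains a monochromatic $T$.

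\subsection{Known bounds}

Erd\H os and Graham \cite{EG} noted that the Erd\H os--S\'os conjecture, applied to the majority color, would give
\begin{equation}\label{eq:ES}
R_r(T)\le r(t-2)+2.
\end{equation}
Reed and Stein \cite{RS1} proved \eqref{eq:ES} for large $t$. The proof of the full conjecture found by GPT-6 Astra (see \cite{RiS,W}) gives it for all $t$. For stars it is tight to within one \cite{BR}.

For two colors, $R_2(T)$ is known when $T$ has small maximum degree \cite{HLT,MPY}. For more colors, improvements on \eqref{eq:ES} concern particular trees. The three-color Ramsey number of long paths is known \cite{GRSS}, and there are exact results for very unbalanced double stars \cite{RuS,ZMZ,N}. For general $r$, the coefficient $r$ was lowered to $r-\frac12$ for paths by Knierim and Su \cite{KS}, and for balanced double stars by Bal, DeBiasio and Oren-Dahan \cite{BDO}. The latter authors asked whether $r-1$ can be exceeded for $S_{n,n}$, and proposed the study of unbalanced double stars.

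The following lower bounds are standard.

\begin{example}\label{ex:lower}
Let $r\ge3$.
\begin{enumerate}
\item If an affine plane of order $r-1$ exists, then $R_r(T)>(r-1)^2\lfloor\frac{t-1}{r-1}\rfloor$.
\item $R_r(T)>2(r-1)(t_2-1)$.
\item If $r$ is even, then $R_r(T)>r(t_1-1)$.
\end{enumerate}
\end{example}

\begin{proof}
(i) Replace each point by $\lfloor\frac{t-1}{r-1}\rfloor$ vertices, and color each edge by the parallel class of a line containing it. All monochromatic components have fewer than $t$ vertices.

(ii) This construction is from \cite{SYXL}. Take sets $X_j$ of order $t_2-1$, indexed modulo $2r-2$. Use color $r$ inside each $X_j\cup X_{j+r-1}$. Join $X_j$ to $X_{j+1},\dots,X_{j+r-2}$ in the color from $[r-1]$ congruent to $j$ modulo $r-1$. Each monochromatic component either has fewer than $t$ vertices or is bipartite with a side of order $t_2-1$.

(iii) Blow up a $1$-factorization of $K_r$ into sets of order $t_1-1$, and use the last color inside the sets.
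\end{proof}

\subsection{Unbalanced trees}

Our first main result says that, with many colors, Example \ref{ex:lower}(i) is asymptotically optimal for every tree which is neither nearly balanced nor extremely unbalanced.

\begin{theorem}\label{thm:main1}
For every $\ep>0$ there exists $r_0$ such that the following hold for all $r\ge r_0$ and all trees $T$ with $\ep t\le t_2\le(\frac12-\ep)t$.
\begin{enumerate}
\item If an affine plane of order $r-1$ exists, then $R_r(T)=(r-1+o(1))t$ as $t\to\infty$.
\item Otherwise $R_r(T)\le(r-1-\gamma)t$ for all large $t$, where $\gamma=\gamma(\ep,r)>0$.
\end{enumerate}
\end{theorem}

So whenever $r-1$ is a large prime power, the asymptotic value of $R_r(T)/t$ does not depend on the shape of $T$. Complete binary trees and the double stars $S_{2m,m}$ are two examples. By Example \ref{ex:lower}(iii), $r_0$ must be at least of order $1/\ep$, and the assumption $t_2\ge\ep t$ cannot be dropped.

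\subsection{Balanced trees}

Our second main result includes the balanced trees.

\begin{theorem}\label{thm:main2}
For every $\ep>0$ there exists $r_0$ such that the following hold for all $r\ge r_0$ and all trees $T$ with $t_2\ge\ep t$ and $t\ge t_0(\ep,r)$.
\begin{enumerate}
\item $R_r(T)\le(r-\frac12+\ep)t$.
\item If $\nu(T)\le(\frac12-\ep)t$, then $R_r(T)\le(r-1+\ep)t$.
\end{enumerate}
\end{theorem}

For balanced trees, Example \ref{ex:lower}(ii) matches part (ii) up to the term $\ep t$, and no affine plane is needed. This applies to $S_{n,n}$, and also to a typical tree.

\begin{corollary}\label{cor:random}
For all $\ep>0$ and $r\ge r_0(\ep)$, a uniformly random labelled tree $T$ on $t$ vertices satisfies
\[(r-1-o(1))t\le R_r(T)\le(r-1+\ep)t\]
with probability tending to $1$ as $t\to\infty$.
\end{corollary}

\begin{proof}
At most $\binom tj j^{t-j-1}(t-j)^{j-1}\le\binom tj(t/2)^t$ of the $t^{t-2}$ labelled trees have a class of order $j$. So $t_2=(\frac12-o(1))t$ with high probability. The independence number, which equals $t-\nu(T)$, is $(0.567\ldots+o(1))t$ with high probability \cite{MM,P}. Now apply Example \ref{ex:lower}(ii) and Theorem \ref{thm:main2}(ii).
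\end{proof}

\subsection{Comparison with earlier work}

\begin{table}[h]
\centering
\caption{Asymptotic bounds on $R_r(T)/t$ for $r\ge r_0(\ep)$.}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
trees & lower bound & earlier upper bound & new upper bound\\\hline
$\ep\le t_2/t\le\frac12-\ep$ & $r-1$ (given a plane) & $r$ & $r-1$\\\hline
almost all trees & $r-1$ & $r$ & $r-1+\ep$\\\hline
$S_{n,n}$ & $r-1$ & $r-\frac12$ \cite{BDO} & $r-1+\ep$\\\hline
all balanced trees & $r-1$ & $r$ & $r-\frac12+\ep$\\\hline
\end{tabular}
\end{table}

Table \ref{tab} summarizes the results. The proofs show that a $T$-free color class falls short of the Erd\H os--S\'os bound for two reasons. It loses a fixed amount at each vertex of very large degree, and it loses where its near-cliques overlap those of other colors. The work lies in finding the right constant for each loss and in showing that the two losses add.

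Several ideas come from earlier papers. Vertices of large degree are counted in \cite{BDO}, and overlaps of components are used in \cite{DJR,KS}. We cut $T$ into small subtrees in the usual way (see \cite{HP}). Our fractional embedding problem is a variant of the skew-matching pairs of Davoodi, Piguet, \v Rada and Sanhueza-Matamala \cite{DPRS}, but we work with its linear programming dual. The averaging in Lemma \ref{lem:ES} was suggested by the proof of the Erd\H os--S\'os theorem. Stability arguments for that theorem appear in \cite{BPS} for trees of bounded degree, and near-cliques are analyzed at the exact threshold in \cite{RS2}.

\section{A fractional version of the problem}

A \emph{profile} consists of eight positive reals $a_j^\bullet,a_j^\circ,b_j^\bullet,b_j^\circ$ ($j=1,2$) with sum $1$. Put $a_j=a_j^\bullet+a_j^\circ$ and $a=a_1+a_2$, define $b_j$ and $b$ likewise, and set
\[\tau=\min\{a_1+b_2,\ a_2+b_1\},\qquad q=a_2+b_2,\qquad \nu=a_1^\bullet+a_2^\bullet+b_1^\bullet+b_2^\bullet.\]
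One should picture a tree made of small subtrees hanging from two adjacent vertices $A$ and $B$. Then $a_1$ and $a_2$ are the proportions of vertices in the subtrees at $A$ which lie at odd and even distance from $A$. The symbol $\bullet$ marks the vertices of a minimum vertex cover.

Fix a real number $k\ge1$. \emph{From here on, every vertex of a graph $G=(V,E)$ has measure $1/k$.} We write $\#X$ for cardinality, $|X|=\#X/k$, and $\int_Xf=\frac1k\sum_{v\in X}f(v)$. With $\Gamma(v)$ the neighborhood of $v$, put $d(v)=|\Gamma(v)|$ and $d_X(v)=|\Gamma(v)\cap X|$. Put $e(X,Y)=\int_Xd_Y$, $e(X)=e(X,X)$ and $e(G)=e(V)$, so that $e(G)$ counts each edge twice. The \emph{deficit} of $G$ is
\[D=D(G)=|V|-e(G).\]

For $w:V\to[0,\infty)$ and a non-isolated vertex $v$, let
\[\alpha_w(v)=\min\big(a_1^\circ w(z)+a_2^\bullet w(y)+a_1^\bullet w(x)+a_2^\circ w(z')\big),\]
where the minimum is over all walks $zyxz'$ with $z,x\in\Gamma(v)$. Define $\beta_w(v)$ in the same way with $b$ in place of $a$. We call $G$ \emph{blocked} if for every ordered pair $(v,v')$ of adjacent vertices there is a $w\ge0$ with $\int w=1$ and $\alpha_w(v)+\beta_w(v')\ge1$. This definition is symmetric in $a$ and $b$, so every statement below has a mirror image.

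The next lemma is proved in Section \ref{sec:embed}.

\begin{lemma}\label{lem:transfer}
Let $0<\zeta<1/10$ and $Q\ge1$, let $t$ be sufficiently large, and put $k=(1+10\zeta)t$. Every tree $T$ on $t$ vertices has a profile with $|\tau-t_2/t|\le4\zeta$ and $\nu\le\nu(T)/t+4\zeta$ such that every $T$-free graph on at most $Qt$ vertices can be made blocked by deleting at most $\zeta t^2$ edges.
\end{lemma}

A \emph{weighting} is a function $w\ge0$ with $\int w=1$ and $|\supp w|\le1$. A \emph{certificate} for $(v,v')$ is a weighting with $\alpha_w(v)+\beta_w(v')\ge1$.

\begin{observation}
Subgraphs of blocked graphs are blocked. In a blocked graph, every ordered edge has a certificate.
\end{observation}

\begin{proof}
Restricting $w$ to a subgraph does not decrease $\alpha_w$ or $\beta_w$, and does not increase $\int w$. This gives the first statement.

For the second, take a nonzero $w$ of minimal support with $\alpha_w(v)+\beta_w(v')\ge\int w$. Suppose $|\supp w|>1$, and subtract the least positive value $\omega$ from all positive values. The left side drops by at most $\omega$ and the right side by more than $\omega$. The new function satisfies the strict inequality, so it is nonzero, a contradiction. Now rescale $w$.
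\end{proof}

Let $H=\{v:d(v)>1\}$ be the set of \emph{large} vertices. Put $g(v)=1/d(v)$ if $0<d(v)\le1$, and $g(v)=0$ otherwise. For a weighting $w$, let $m_w(u)=\min_{\Gamma(u)}w$, and note that $m_w\le g$. Walks of the form $uu'uu'$ give
\begin{equation}\label{eq:basic}
\alpha_w(v)\le a_1w(u)+a_2m_w(u)\qquad\text{for all }u\in\Gamma(v).
\end{equation}
Let $\alpha(v)$ and $\beta(v)$ be the maxima of $\alpha_w(v)$ and $\beta_w(v)$ over all weightings. Averaging \eqref{eq:basic} over $u$, or choosing $u\notin\supp w$, we get
\begin{equation}\label{eq:avg}
d(v)\alpha(v)\le a_1+a_2\int_{\Gamma(v)}g,\qquad\text{and}\qquad \alpha(v)\le a_2\max_{\Gamma(v)}g\quad\text{if }v\in H.
\end{equation}

\begin{lemma}\label{lem:ES}
If $G$ is blocked, then $e(G)\le\int d(\alpha+\beta)\le|V|$.
\end{lemma}

\begin{proof}
For the first inequality, sum $\alpha(v)+\beta(v')\ge1$ over all ordered edges. For the second, integrate \eqref{eq:avg} and use $\int_V\int_{\Gamma(v)}g=\int dg\le|V|$.
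\end{proof}

In Sections \ref{sec:large}--\ref{sec:ramsey} we fix constants
\[0<\eta\ll\lambda\ll q_0\ll1/K\ll\xi\ll\ep\le1/10,\]
and assume that $\tau\ge\ep$ and $k\ge1/\eta$. Note that $a_1,b_1\le1-\ep$ and $\min\{a_1,b_1\}\le\tau\le\frac12$. The constants in $O(\cdot)$ are absolute. We write $C_*$ for a positive number which depends only on the fixed constants and may change from line to line. Finally, $f^+$ and $f^-$ are the positive and negative parts of $f$.

\section{Vertices of large degree}\label{sec:large}

In this section $G$ is blocked and has minimum degree at least $0.4$, so $g\le2.5$. Define
\[E_A(v)=d(v)\alpha(v)-a_2\int_{\Gamma(v)}g-a_1\one_{V\sm H}(v),\]
and define $E_B$ symmetrically. By \eqref{eq:avg}, $E_A\le0$ off $H$ and $E_A\le a_1$ on $H$. Since $\int dg=|V\sm H|$, the first inequality of Lemma \ref{lem:ES} becomes
\begin{equation}\label{eq:deficit}
D\ge|H|-\int(E_A+E_B).
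\end{equation}

For $v\in H$, fix a weighting $w_v$ attaining $\alpha(v)$, and put
\[\mu_v=\alpha(v)/a_2\le2.5,\qquad I_v=\Gamma(v)\sm\supp w_v,\qquad S_v=\{w_v\ge\mu_v\}.\]
Then $\mu_v|S_v|\le1$. By \eqref{eq:basic}, every $u\in I_v$ has $\Gamma(u)\subseteq S_v$ and $g(u)\ge\mu_v$. As $|\Gamma(v)\sm I_v|\le1$,
\begin{equation}\label{eq:EA}
E_A(v)=a_2\int_{\Gamma(v)}(\mu_v-g)\le a_2\Big(\mu_v-\int_{I_v}(g-\mu_v)\Big)\le2.5a_2.
\end{equation}
Thus $E_A^++E_B^+\le\min\{1-q,2.5q\}\le5/7$ on $H$, and \eqref{eq:deficit} gives
\begin{equation}\label{eq:H}
|H|+\int E_A^-+\int E_B^-\le3.5D.
\end{equation}

We first show that few edges join large vertices to vertices of medium degree.

\begin{lemma}\label{lem:HM}
Let $0<\theta\le1/10$ and $M_\theta=\{u:\tau+\theta\le d(u)\le1\}$. Then $e(H,M_\theta)=O(D/\theta^2)$. If $q\le\theta/5$, then $e(H,M_\theta)=0$.
\end{lemma}

\begin{proof}
Suppose $q\le\theta/5$, and let $vu$ be an edge with $v\in H$ and $u\notin H$. Applying \eqref{eq:avg} to both orientations gives $1\le2.5q+\min\{a_1,b_1\}/d(u)$. Hence $d(u)<\tau+\theta$.

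Otherwise we may assume $a_2\ge\theta/10$. Fix $v\in H$, and let
\[I'=\{u\in I_v\cap M_\theta:g(u)\le\mu_v+\theta/8\}.\]
We show that $|I'|<2$. Suppose not. Since $g\ge1$ on $I'$, we have $\mu_v\ge\frac12$, and each $u\in I'$ satisfies $|S_v\sm\Gamma(u)|\le1/\mu_v-1/g(u)\le\theta/4$. Let $S'=\{s\in S_v:d_{I'}(s)>1\}$, which is disjoint from $I'$. Each vertex of $S_v\sm S'$ misses at least half of $I'$, so $|S_v\sm S'|\le\theta/2$.

In the bipartite graph between $S'$ and $I'$, the vertices of $S'$ are large and those of $I'$ have degree at least $\tau+\theta/2$. This graph is blocked. Applying \eqref{eq:avg} in it to both orientations of an edge shows that $a_2+b_1$ and $a_1+b_2$ are both at least $\tau+\theta/2$, a contradiction.

Now \eqref{eq:EA} gives
\[d_{M_\theta}(v)\le1+2+\frac8\theta\int_{I_v}(g-\mu_v)\le3+\frac8\theta\Big(2.5+\frac{E_A^-(v)}{a_2}\Big).\]
Integrate over $H$ and apply \eqref{eq:H}.
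\end{proof}

The next lemma gives the loss at a vertex of very large degree. Put $\chi=1$ if $\nu\le\frac12-\ep$, and $\chi=\frac12$ otherwise.

\begin{lemma}\label{lem:huge}
If $G$ has minimum degree at least $\frac12-\frac\ep4$, then $H_K=\{v:d(v)\ge K\}$ satisfies $\chi|H_K|\le(1+20\xi)D$.
\end{lemma}

\begin{proof}
Call $v\in H_K$ \emph{bad} if $E_A(v)>\xi$ or $E_B(v)>\xi$. Suppose that $E_A(v)>\xi$. By \eqref{eq:EA}, $\mu_v>0$, so $I_v\cap H=\emptyset$ and $|S_v|\le1$. Also $|I_v|\ge K-1$, so the average of $g-\mu_v$ over $I_v$ is $O(1/K)$. As $g\ge1$ on $I_v$, we get $\mu_v\ge\frac12$, and the average of $1/\mu_v-d(u)$ over $u\in I_v$ is $O(1/K)$.

Since $d(u)\le|S_v|\le1/\mu_v$ on $I_v$, two facts follow. First, $w_v$ has integral $O(1/K)$ outside $S_v$. Second, the set
\[S_v^*=\{y:d_{I_v}(y)\ge0.9|I_v|\}\subseteq S_v\cap H\]
satisfies $|S_v\sm S_v^*|=O(1/K)$. By \eqref{eq:basic}, $a_2(\mu_v-g)\le a_1w_v$ on $\Gamma(v)$. Therefore
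\[E_A(v)\le a_2\mu_v|\Gamma(v)\cap S_v|+O(1/K).\]
In particular $E_A(v)\le a_2+\xi$, and $R_v=\Gamma(v)\cap S_v^*$ has measure at least $\xi/3$. For a bad vertex with $E_A(v)\le\xi$, we take $I_v,S_v,S_v^*,R_v$ to be the corresponding sets defined from $\beta$.

It follows that $E_A+E_B\le\min\{a_1,a_2\}+\min\{b_1,b_2\}+2\xi\le\frac12+2\xi$ on $H_K$. By \eqref{eq:deficit} and \eqref{eq:H}, $\frac12|H_K|\le D+2\xi|H_K|\le(1+7\xi)D$. This settles the case $\chi=\frac12$.

Now let $\nu\le\frac12-\ep$, and let $B$ be the set of bad vertices. The same two inequalities give $|H_K\sm B|\le(1+7\xi)D$, so it suffices to prove $|B|\le11\xi D$. We may assume $B\ne\emptyset$. Then two large vertices are adjacent, and \eqref{eq:avg} gives $q\ge\frac12-\frac\ep4\ge\nu+\frac\ep2$. By symmetry we may assume
\begin{equation}\label{eq:cover}
a_2\ge a_1^\bullet+a_2^\bullet+\ep/4.
\end{equation}

\begin{claim}
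For all $x\in H$, the set $B_x=\{v\in B:x\in R_v\}$ satisfies $|B_x|\le\xi^2(1+E_A^-(x))$.
\end{claim}

\begin{proofclaim}
Assume $|B_x|>\xi^2$. Let $w$ be the weighting attaining $\alpha(x)$, and put $\mu=\alpha(x)/a_2$ and $I=\Gamma(x)\sm\supp w$. Set $\theta=\ep\xi^2/100$ and $B'=\{v\in B_x:\mu\ge1/|S_v|-\theta\}$.

Suppose $|B'|\ge\xi^2/2$. For $v\in B'$ we have $|I\cap I_v|\ge0.9|I_v|-1>0.1|I_v|$. So every vertex of $S_v^*$ has a neighbor in $I\cap I_v$, and hence $w\ge\mu$ on $S_v^*$. It follows that
\[\int(w-\mu)^+\le1-\mu|S_v^*|\le2\theta.\]
As $\mu\ge\frac12$, the set $F=\{w>(1+\ep/4)\mu\}$ has measure at most $16\theta/\ep<\xi^2/2$. Choose $v\in B'\sm F$, then $y\in R_v\sm F$, and then $z\in\Gamma(y)\cap I\cap I_v$. Both $z$ and $v$ are neighbors of $x$, so the walk $zyvz$ and \eqref{eq:cover} give
\[a_2\mu=\alpha_w(x)\le(a_1^\bullet+a_2^\bullet)(1+\ep/4)\mu<a_2\mu,\]
a contradiction.

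Thus $|B_x\sm B'|\ge|B_x|/2$. Let $Y$ be the union of the sets $\Gamma(x)\cap I_v$ over $v\in B_x\sm B'$. Every $u\in Y$ has $g(u)>\mu+\theta$. It also has degree at most $1$ and is adjacent to each $v$ with $u\in I_v$. So double counting gives $|Y|\ge0.9(K-1)|B_x|/2$. By \eqref{eq:EA}, $E_A(x)\le a_2(2.5-\theta(|Y|-1))\le-|B_x|/\xi^2$, because $K$ is large.
\end{proofclaim}

The claim and \eqref{eq:H} give $\frac\xi3|B|\le\int_H|B_x|\le3.5\xi^2D$, as required.
\end{proof}

\section{Near-cliques}

A \emph{near-clique} is a nonempty set $C_0$ with $|C_0|\le1+\eta$ in which every vertex $v$ has $d_{C_0}(v)\ge1-\eta$.

\subsection{Graphs without near-cliques}

\begin{lemma}\label{lem:find}
There exists $\delta=\delta(\ep,\eta)\in(0,1)$ such that every blocked graph with no large vertex and no near-clique satisfies $e(G)\le(1-\delta)|V|$.
\end{lemma}

\begin{proof}
Suppose $e(G)>(1-\delta)|V|$, and write $o(1)$ for quantities tending to $0$ with $\delta$. Let $(v,v')$ be a uniformly random ordered edge, with certificate $w$. Choose $u\in\Gamma(v)$ and $u'\in\Gamma(v')$ uniformly and independently. Each of these four vertices is distributed proportionally to degree. At each of them $g\ge1$ and $\mathbb Eg\le|V|/e(G)=1+o(1)$.

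Consider the nonnegative random variables
\[a_1w(u)+a_2m_w(u)-\alpha_w(v),\qquad a_2\big(g(u)-m_w(u)\big),\qquad a_1\big(g(v)-\mathbb E[w(u)\mid v,v']\big)\]
and their three mirror images. The six expectations add up to at most $\mathbb Eg-1=o(1)$, so each is $o(1)$. With errors measured in $L^1$, this gives $a_2m_w(u)=a_2+o(1)$, then $\alpha_w(v)=a+o(1)$, and then $a_1w(u)=a_1+o(1)$.

Let $S=\{w\ge1-\delta'\}$, where $\delta'\to0$ slowly enough. Then $|S|\le1+o(1)$. Write $X\approx Y$ if $|X\triangle Y|=o(1)$ with probability $1-o(1)$. If $a_1\ge\ep/2$, then $\Gamma(v)\approx S$. If $a_2\ge\ep/2$, then $\Gamma(u)\approx S$, so two independent neighbors of $v$ have almost the same neighborhood. As $u$ and $v'$ are distributed as two such neighbors, in this case $\Gamma(v')\approx\Gamma(u)\approx S$. The mirror statements also hold.

Now $a_1+b_2\ge\ep$ gives $\Gamma(v)\approx S$, and $a_2+b_1\ge\ep$ gives $\Gamma(v')\approx S$. So there is a vertex $v$ of degree $1-o(1)$ such that all but an $o(1)$ fraction of its neighbors $v'$ have $|\Gamma(v)\sm\Gamma(v')|=o(1)$. For small $\delta$, these neighbors form a near-clique.
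\end{proof}

\begin{lemma}\label{lem:free}
Let $G$ be blocked, with minimum degree at least $\frac12-\frac\ep4$ and no near-clique. Then $|\{v:d(v)\ge0.6\}|\le\frac{\xi}{4K}|V|+C_*D$. If $\tau\le\frac12-\ep$, then $|V|\le C_*D$.
\end{lemma}

\begin{proof}
Put $\theta=\delta\xi/(8K)$, $M=M_\theta$ and $X=\{v:d(v)<\tau+\theta\}$. By Lemmas \ref{lem:ES}, \ref{lem:HM} and \ref{lem:find}, and by \eqref{eq:H},
\[|V|-D\le e(M)+e(H)+2e(H,M)+2\int_Xd\le(1-\delta)|M|+(1+2\theta)|X|+C_*D.\]
Hence $\delta|M|\le2\theta|X|+C_*D$. Together with \eqref{eq:H} this proves both statements, since $X=\emptyset$ when $\tau\le\frac12-\ep$.
\end{proof}

\subsection{The edges meeting a near-clique}

For a partition $\cP$ of $V$, define $e_\cP$ like $e$, but counting only the edges between different parts. Put $\kappa_0=\lambda^3$ and
\[\kappa_\cP(C)=\min\Big\{\kappa_0,\ \sum_{P\in\cP}\frac{|C\cap P|^2}{|C|}\Big\}.\]
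This will be the loss caused by overlaps. Set $c=\ep/15$.

\begin{lemma}\label{lem:clique}
Let $G$ be blocked, with minimum degree at least $\frac12-\frac\ep4$, and let $C_0$ be a near-clique. Put $M=V$ if $q\ge q_0$, and $M=\{v:d(v)\ge\tau+7q_0\}$ otherwise. There is a set $C\supseteq C_0$ with $|C|\le1+4\eta$ such that, for every partition $\cP$,
\begin{equation}\label{eq:clique}
e_\cP(C)+(2+c)\,e(C,M\sm C)+c(|C|-1)^+\le|C|-\kappa_\cP(C).
\end{equation}
If $q<q_0$ and $\tau\ge\frac12-q_0$, then $C$ is a component of $G[M]$ and $C\cap H=\emptyset$.
\end{lemma}

\begin{proof}
Write $\ell=e(C,M\sm C)$ and $\bar\kappa=\sum_P|C\cap P|^2/|C|$. The set $C$ that we construct will satisfy $\ell=O(\eta)$. If $\bar\kappa\ge2\kappa_0$, then \eqref{eq:clique} follows from $e_\cP(C)\le|C|(|C|-\bar\kappa)$. So when verifying \eqref{eq:clique} we may assume $\bar\kappa<2\kappa_0$. Then $|C\cap P|\le\lambda$ for all $P$.

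Let $\phi$ be the measure of the set of ordered non-adjacent pairs of $C$ which lie in different parts. Then $e_\cP(C)=|C|(|C|-\bar\kappa)-\phi$, and it suffices to prove
\begin{equation}\label{eq:goal}
(2+c)\ell+c(|C|-1)^+\le\phi+(1-|C|)(|C|-\bar\kappa),
\end{equation}
where $0.99\le|C|-\bar\kappa\le1.01$.

For a weighting $w$, let $\omega$ be the least number such that $\{u\in C_0:w(u)\le\omega\}$ has measure greater than $2\eta$. Then $w\ge\omega$ on $C_0$, apart from a set of measure at most $2\eta$. Each vertex of $C_0$ misses at most $2\eta$ of $C_0$, so
\begin{equation}\label{eq:omega}
m_w(v)\le\omega,\qquad\alpha_w(v)\le a\omega,\qquad\beta_w(v)\le b\omega\qquad\text{for all }v\in C_0.
\end{equation}

\noindent\textbf{Case 1} ($q\ge q_0$)

Let $C'=\{z:d_{C_0}(z)\ge\lambda\}$, $C=\{z:d_{C_0}(z)\ge0.45\}$ and $\sigma=1-|C'|\le\eta$. For $u\in C$ put $d'(u)=|\Gamma(u)\sm C'|$. Let $C_1=\{u\in C:d'(u)<\lambda\}$ and $C_2=C\sm C_1$.

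\begin{claim}\label{clm:C1}
We have $\sigma\ge0$ and $\int_{C_1}d'\le\sigma/10$.
\end{claim}

\begin{proofclaim}
By symmetry assume $a_2\ge q_0/2$. Let $w$ be a certificate for an edge $(v,v')$ inside $C_0$. By \eqref{eq:omega}, $\omega\ge1$. Take any $C''$ with $C_0\subseteq C''\subseteq C'$ and $|C''|\le1+2\eta$, and put
\[\rho=\int(w-\one_{C''})^+=1-|C''|+\int_{C''}(1-w)^+.\]
Note that $\omega\le1+2\rho$, and that $\{w<1\}\cap C''$ has measure at most $5\eta$.

Each $z\in C''$ has $|\Gamma(z)\cap\Gamma(v)\cap C_0|\ge\lambda/2$, so some $u$ in this set has $w(u)\le1+2\rho/\lambda$. By \eqref{eq:basic} and \eqref{eq:omega},
\[1\le a_1(1+2\rho/\lambda)+a_2w(z)+b(1+2\rho),\]
so $1-w(z)\le4\rho/(\lambda q_0)$. Hence $\rho\le1-|C''|+20\eta\rho/(\lambda q_0)$, and $0\le\rho\le2(1-|C''|)$. If $|C'|>1$, we could have chosen $|C''|>1$, which is impossible. So $\sigma\ge0$. We now take $C''=C'$, which gives $\rho\le2\sigma$.

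By averaging, we may choose $v\in C_0$ above so that $\int_{C_1\cap\Gamma(v)}d'\ge0.45\int_{C_1}d'$. For each edge $uz$ with $u\in C_1\cap\Gamma(v)$ and $z\notin C'$,
\[1\le a_1w(u)+a_2w(z)+b(1+4\sigma).\]
So $w(u)\ge1+q_0/5$ or $w(z)\ge\frac12$. The vertices $u$ of the first kind have measure at most $10\sigma/q_0$, and each has $d'(u)<\lambda$. The vertices $z$ of the second kind have measure at most $4\sigma$, and each has $d_{C'}(z)\le2\lambda$. Thus $0.45\int_{C_1}d'\le(10\lambda/q_0+8\lambda)\sigma$, and the claim follows.
\end{proofclaim}

\begin{claim}\label{clm:C2}
Every $u\in C_2$ has $d_{C_0}(u)+d'(u)\le1-\ep/20$.
\end{claim}

\begin{proofclaim}
Suppose not. By symmetry we may now assume $a\ge\frac12$. Put $X=\Gamma(u)\cap C_0$, $Y=\Gamma(u)\sm C'$ and $y=\min\{|Y|,0.6\}\ge\lambda$. Since $|X|\ge0.45$, we have $|X|+y>1-\ep/20$. Let $w$ be a certificate for $(u,v')$, where $v'\in X$. Put $W=\int_{C_0}w$ and $\omega'=(\min_Xw-\omega)^+$. Then
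\begin{equation}\label{eq:W}
W\ge(1-3\eta)\omega+|X|\omega',\qquad\alpha_w(u)\le a\omega+a_1\omega',\qquad\beta_w(v')\le b\omega.
\end{equation}
Some $z\in Y$ has $w(z)\le(1-W)/y$. It has degree at least $0.4$ outside $C_0$, so $m_w(z)\le1.5(1-W)/y$. With $f=\min\{1,y/(a_1+1.5a_2)\}$, inequality \eqref{eq:basic} gives $f\alpha_w(u)\le1-W$. Therefore
\[W\le(1-f)\alpha_w(u)+\beta_w(v')\le(1-fa)\omega+(1-f)a_1\omega'.\]

We have $fa\ge\lambda/1.5>3\eta$. Also $(1-f)a_1<|X|$. This is clear if $f=1$. Otherwise put $\bar a=1-a_1\ge\ep$. Then $fa_1\ge y(1-1.5\bar a)$, so $(1-f)a_1\le1-y-0.1\bar a<|X|$. Comparing with \eqref{eq:W} forces $\omega=\omega'=0$. But then $\alpha_w(u)+\beta_w(v')=0$, a contradiction.
\end{proofclaim}

In particular $C_2\cap C_0=\emptyset$. By Claim \ref{clm:C1}, $|C'\sm C_0|\le\eta$ and
\[\ell\le0.46|C'\sm C|+\frac\sigma{10}+\int_{C_2}d'=O(\eta).\]
By Claim \ref{clm:C2}, the non-neighbors of $u\in C_2$ in $C_0$ outside its own part have measure at least $d'(u)+\ep/25$. So $\phi\ge2\int_{C_2}(d'+\ep/25)\ge(2+c)\int_{C_2}d'$. As $1-|C|=\sigma+|C'\sm C|\ge0$, inequality \eqref{eq:goal} follows.

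\medskip\noindent\textbf{Case 2} ($q<q_0$)

Here $a_1,b_1\ge\ep-q_0$.

\begin{claim}\label{clm:union}
If $uv$ is an edge with $d(u)\ge\tau+5q_0$ and $d(v)\ge1-\tau+5q_0$, then $|\Gamma(u)\cup\Gamma(v)|\le1+3q_0$. If $vv'$ is an edge inside $C_0$, then $|\Gamma(v)\cup\Gamma(v')|\le1$.
\end{claim}

\begin{proofclaim}
By symmetry assume $a_1+b_2=\tau$. Then $d(u)\ge(1+5q_0)a_1$ and $d(v)\ge(1+5q_0)b_1$. Let $w$ be a certificate for $(u,v)$, and put $m=\min\{m_w(u),m_w(v)\}$. By \eqref{eq:basic} and $\int w=1$,
\begin{align*}
1-2.5q_0&\le m+a_1(m_w(u)-m)+b_1(m_w(v)-m),\\
1&\ge|\Gamma(u)\cup\Gamma(v)|\,m+d(u)(m_w(u)-m)+d(v)(m_w(v)-m).
\end{align*}
Hence $(1-2.5q_0)\min\{|\Gamma(u)\cup\Gamma(v)|,1+5q_0\}\le1$, which gives the first statement.

Now let $w$ be a certificate for an edge $(v,v')$ inside $C_0$. If $w$ vanishes somewhere on $\Gamma(v)$, then $1\le2.5q_0+b\omega\le2.5q_0+(1-\ep+q_0)/(1-3\eta)$, which is false. The same applies to $\Gamma(v')$. So $\Gamma(v)\cup\Gamma(v')\subseteq\supp w$.
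\end{proofclaim}

Let $C$ be the set of vertices of $M$ with a neighbor in $C_0$. By the claim, each $u\in C$ has $|\Gamma(u)\sm C_0|\le4q_0$, and so $d_{C_0}(u)\ge0.45$. Each vertex of $C_0$ has degree at most $1$, and so degree at most $\eta$ outside $C_0$. It follows that $|C\sm C_0|\le3\eta$. Also $C\cap H=\emptyset$ by Lemma \ref{lem:HM} with $\theta=5q_0$.

Let $C_2=\{u\in C:d(u)<1-\tau+5q_0\}$, which is disjoint from $C_0$. There is no edge $uu'$ with $u\in C\sm C_2$ and $u'\in M\sm C$. Indeed, such an edge would have $|\Gamma(u)\cup\Gamma(u')|\ge d(u)+d(u')-4q_0>1+3q_0$, contrary to the claim. Thus $\ell\le4q_0|C_2|=O(\eta)$. If $\tau\ge\frac12-q_0$, then $C_2=\emptyset$, which proves the last sentence of the lemma.

It remains to check \eqref{eq:goal}. For $z\in C$, let $f(z)\le0.56$ be the measure of its non-neighbors in $C_0$ outside its own part. On $C_2$ we have $f\ge\ep/2$, so $\phi\ge\ep|C_2|$ and $(2+c)\ell\le\phi/10$.

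By the claim, the ends of any edge inside $C_0$ have a set of common non-neighbors in $C$ of measure at least $|C|-1$. Integrate over the ordered edges of $C_0$ between different parts, which have measure at least $0.99$. At least one end of such an edge lies outside the part of any given $z$, so
\[0.99(|C|-1)^+\le\int_Cf(f+2\lambda)\le0.6\phi.\]
Inequality \eqref{eq:goal} follows.
\end{proof}

\subsection{Adding the two losses}

\begin{lemma}\label{lem:structure}
Let $G$ be blocked. There is a family $\cC$ of disjoint sets, each of measure between $1-\eta$ and $1+4\eta$, with the following properties. Here $U=\bigcup\cC$, $e^*=e(G)-\sum_{C\in\cC}e(C)$, and $\cP$ is any partition of $V$.
\begin{enumerate}
\item Suppose $\tau\le\frac12-\ep$, and put $J=|V\sm U|+e^*+\sum_{C\in\cC}(|C|-1)^+$. Then
\[e_\cP(G)\le|V|-\sum_{C\in\cC}\kappa_\cP(C)-J/C_*.\]
\item Suppose $\tau\ge\frac12-q_0$, and put $L=\{v:d(v)\ge2K\}$. Then
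\[e_\cP(G)\le|V|-\sum_{C\in\cC}\kappa_\cP(C)-\chi|L|+20\xi D.\]
Moreover $e^*\le|V\sm U|+C_*D$, and every $X\subseteq V\sm L$ satisfies
\[\int_Xd\le|X|-0.4|X\sm U|+\xi|V|+C_*D.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We will remove the members of $\cC$, together with some single vertices of degree less than $\frac12-\frac\ep4$. This will leave a possibly empty graph $G^*$ with minimum degree at least $\frac12-\frac\ep4$ and no near-clique. Let $G_0$ consist of the edges lying neither in $G^*$ nor inside a member of $\cC$, so that $e^*=e(G_0)+e(G^*)$.

The last two statements of (ii) will follow from
\begin{equation}\label{eq:small}
e(G_0)+D(G^*)\le C_*D.
\end{equation}
For the bound on $e^*$, use $e(G^*)\le|V\sm U|$. For the bound on $\int_Xd$, use $d\le(1+4\eta)\one_U+d_{G_0}+d_{G^*}$. By Lemma \ref{lem:free}, $d_{G^*}<0.6$ outside a set of measure $\frac\xi{4K}|V|+C_*D$, and $d<2K$ on $X$.

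\medskip\noindent\textbf{Case 1} ($q\ge q_0$ or $\tau\le\frac12-\ep$)

Repeat the following step while possible. If some vertex of the current graph has degree less than $\frac12-\frac\ep4$, remove it. Otherwise, if there is a near-clique, remove the set $C$ given by Lemma \ref{lem:clique}. In this case that lemma has $M=V$.

Let $Z$ be the set of singly removed vertices, and let $\ell_C$ be the measure of the edges leaving $C$ when it is removed. Put $\Delta=|Z|+2\sum_C\ell_C\ge e(G_0)$. Adding up \eqref{eq:clique} gives
\begin{align}
e_\cP(G)&\le\sum_C\big(e_\cP(C)+2\ell_C\big)+\Big(1-\frac\ep2\Big)|Z|+e(G^*)\notag\\
&\le|V|-\sum_C\kappa_\cP(C)-\frac c2\Delta-c\sum_C(|C|-1)^+-D(G^*).\label{eq:peel}
\end{align}
Taking $\cP$ to consist of singletons gives $\frac c2\Delta+D(G^*)\le D$, and hence \eqref{eq:small}.

In (i), Lemma \ref{lem:free} gives $e(G^*)\le|V(G^*)|\le C_*D(G^*)$, so the result follows from \eqref{eq:peel}. In (ii), each vertex of $L$ has degree at least $K$ in $G^*$ or in $G_0$. So Lemma \ref{lem:huge} gives $\chi|L|\le(1+20\xi)D(G^*)+\Delta/K$, and again we apply \eqref{eq:peel}.

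\medskip\noindent\textbf{Case 2} ($q<q_0$ and $\tau\ge\frac12-q_0$)

First remove vertices of degree less than $\frac12-\frac\ep4$ while possible. Let $Z$ be the set removed, and let $G'$ be the remaining graph. Its deficit $D'$ satisfies $D'+\frac\ep2|Z|\le D$.

In this paragraph and the next, all notation refers to $G'$. Let $\cC$ be the family of components of $G'[M]$ which contain a near-clique, where $M$ is as in Lemma \ref{lem:clique}. These components satisfy \eqref{eq:clique} and avoid $H$. Put $\ell=e(U,V(G')\sm U)$. Every edge leaving $U$ ends at a vertex of degree less than $\frac12+7q_0$. Define
\[h(v)=(1-q)g(v)+\frac q{d(v)}\Big(\int_{\Gamma(v)}g+2.5\cdot\one_H(v)\Big).\]
By \eqref{eq:avg} and \eqref{eq:EA}, $h\ge\alpha+\beta$. So $h(v)+h(v')-2\ge0$ on every edge. The sum of these terms over all unordered edges, each with weight $k^{-2}$, is
\[\int d(h-1)=D'-(1-2.5q)|H|.\]

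An edge $uz$ with $u\in U$ and $z\notin U$ has $h(u)\ge1-q_0$ and $h(z)\ge2-30q_0$. It contributes at least $\frac12$, so $\ell\le2D'$. Also $\int_Udh\ge(1-q)|U|+q\int_Ugd_U\ge|U|-2.5q\ell$. Hence the edges meeting $U$ contribute at least
\[\int_Ud(h-1)+(1-30q_0)\ell\ge|U|-e(U)-33q_0\ell.\]
Using \eqref{eq:H}, we conclude that $|U|-e(U)+|H|\le(1+80q_0)D'$.

Returning to $G$, inequality \eqref{eq:clique} now gives
\begin{align*}
e_\cP(G)&\le e(G)-e(U)+|U|-\sum_C\kappa_\cP(C)\\
&\le|V|-\sum_C\kappa_\cP(C)-|H(G')|-\frac\ep2|Z|+80q_0D.
\end{align*}
Since $|L|\le|H(G')|+|Z|/K$, the first inequality of (ii) holds. Finally, $G'-U$ has no near-clique and has deficit at most $D'+2\ell\le5D$. Removing vertices of degree less than $\frac12-\frac\ep4$ from it gives $G^*$. Each removal lowers the deficit by at least $\frac\ep2$ times the measure removed, so \eqref{eq:small} holds.
\end{proof}

\section{Multicolor Ramsey numbers of trees}\label{sec:ramsey}

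In this section we prove both main theorems, with $2\ep$ in place of $\ep$ in the hypotheses. Let $1/t\ll\zeta\ll1/r\ll\eta$ and $k=(1+10\zeta)t$. Suppose that $K_N$ has an $r$-coloring with no monochromatic $T$, where $n=N/k\in[r-2,r]$.

Lemma \ref{lem:transfer} with $Q=2r$ gives a profile with $\tau\ge\ep$, and blocked spanning subgraphs $G_1,\dots,G_r$ of the color classes. The ordered pairs covered by no $G_i$ have measure at most $\zeta'=3r\zeta$. Apply Lemma \ref{lem:structure} to each $G_i$, and mark the resulting objects with the subscript $i$. Let $\cP_i$ be the partition into the members of $\cC_i$ and singletons. Then $e_{\cP_i}(G_i)=e_i^*$, so for each $i$,
\begin{equation}\label{eq:count}
n^2-\sum_{P\in\cP_i}|P|^2\le\zeta'+e_i^*+\sum_{j\ne i}e_{\cP_i}(G_j).
\end{equation}

We use one further result.

\begin{theorem}[F\"uredi \cite{F}; see also \cite{G}]\label{thm:F}
If there is no affine plane of order $r-1$, then every $r$-coloring of the edges of $K_N$ has a monochromatic component of order at least $N/(r-1-\frac1{r-1})$.
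\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Here $\tau\le\frac12-\ep$. Choose $i$ minimizing $J_i$, and put $\cP=\cP_i$. For $v\in P\in\cP$ let $p(v)=|P|/n\le2/n$, and put $\pi=\sum_P(|P|/n)^2\le2/n$. For every set $C$,
\[\sum_P\frac{|C\cap P|^2}{|C|}\ge\sum_P\Big(2|C\cap P|\frac{|P|}n-|C|\frac{|P|^2}{n^2}\Big)=\int_C(2p-\pi).\]
If $|C|\le2$, the right side is at most $8/n\le\kappa_0$, so it is also a lower bound for $\kappa_\cP(C)$. Since $\int_V(2p-\pi)=n\pi$, we get
\[\sum_{C\in\cC_j}\kappa_\cP(C)\ge n\pi-\frac4n|V\sm U_j|.\]
Fix the constant $C_*$ of Lemma \ref{lem:structure}(i). As $n$ is large, that lemma gives
\[e_\cP(G_j)\le n(1-\pi)-\frac{J_j}{2C_*}.\]
The left side of \eqref{eq:count} equals $n^2(1-\pi)$, and $e_i^*\le J_i\le\frac1{r-1}\sum_{j\ne i}J_j$. Hence, for large $r$,
\begin{equation}\label{eq:final}
(n-r+1)\,n(1-\pi)+\frac1{4C_*}\sum_{j\ne i}J_j\le\zeta'.
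\end{equation}
In particular $n\le r-1+\zeta'$. Since $\zeta$ can be arbitrarily small, this and Example \ref{ex:lower}(i) prove (i).

For (ii), suppose that $n\ge r-1-20r\zeta$. Write $O_r(\cdot)$ for bounds whose constants depend on $r$ and $\ep$. By \eqref{eq:final}, every $J_j$ is $O_r(\zeta)$. So after discarding vertices of measure $O_r(\zeta)$, every vertex lies in each $U_j$, and each member of each $\cC_j$ has measure at most $1$. The pairs lying in no common member have measure $O_r(\zeta)$.

Classify the vertices by the list of members containing them. There are at most $(2r)^r$ classes, and we discard those of measure less than $\zeta^{1/3}$. Any two remaining classes lie in a common member of some $\cC_j$, since otherwise they would give uncovered pairs of measure at least $\zeta^{2/3}$. Color each pair of remaining vertices with such a $j$.

We obtain an $r$-colored complete graph of measure at least $r-1-O_r(\zeta^{1/3})$ whose monochromatic components have measure at most $1$. For a small $\zeta$ depending only on $r$ and $\ep$, this contradicts Theorem \ref{thm:F}. So $R_r(T)\le\lceil(r-1-20r\zeta)k\rceil\le(r-1-\zeta)t$.
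\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
If $t_2\le(\frac12-\frac{q_0}2)t$, then we apply Theorem \ref{thm:main1} with $q_0/2$ in place of $\ep$. So we may assume $\tau\ge\frac12-q_0$. Under the hypothesis of part (ii) we have $\chi=1$. It therefore suffices to assume $n\ge r-1$ and show that $n\le r-\chi+O(\xi)$.

Note that $\sum_iD_i\le n(r-n)+\zeta'\le2n$. Let $X=V\sm\bigcup_iL_i$, so that $\sum_i|L_i|\ge n-|X|$. Summing the last inequality of Lemma \ref{lem:structure}(ii) over all colors gives
\[n|X|-\zeta'\le r|X|-0.4\sum_i|X\sm U_i|+\xi rn+C_*n.\]
Hence
\begin{equation}\label{eq:X}
\sum_i|X\sm U_i|\le3\xi rn.
\end{equation}

We next bound the overlaps from below. Put $\Lambda=2/\kappa_0$ and $f_i=\one_{U_i}/\sqrt{|U_i|+\Lambda}$, and write $\langle f,f'\rangle=\int ff'$. The family $\cC_i$ has at most $|U_i|/(1-\eta)$ members. So by Cauchy--Schwarz, each $C\in\cC_j$ satisfies
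\[\kappa_{\cP_i}(C)\ge(1-\eta)\frac{|C\cap U_i|^2}{|C|(|U_i|+\Lambda)}.\]
Here we used that the right side is at most $\kappa_0$. A second application of Cauchy--Schwarz gives
\[\sum_{C\in\cC_j}\kappa_{\cP_i}(C)\ge(1-\eta)\langle f_i,f_j\rangle^2.\]

Now $\sum_{i,j}\langle f_i,f_j\rangle^2$ is the squared norm of $\sum_if_i\otimes f_i$. By \eqref{eq:X}, the inner product of this tensor with $\one_X\otimes\one_V$ is
\[\sum_i\frac{|U_i\cap X|\,|U_i|}{|U_i|+\Lambda}\ge\sum_i\big(|U_i\cap X|-\Lambda\big)\ge r(|X|-4\xi n).\]
If $|X|>4\xi n$, the squared norm is therefore at least $r^2(|X|-4\xi n)^2/(|X|n)$. As $r\ge n$ and $\langle f_i,f_i\rangle\le1$, in all cases
\[\frac1r\sum_{i\ne j}\langle f_i,f_j\rangle^2\ge|X|-8\xi n-1.\]

Finally, Lemma \ref{lem:structure}(ii) gives $\sum_{P\in\cP_i}|P|^2+e_i^*\le(1+\xi)n+C_*D_i$. Substitute this and the bound on each $e_{\cP_i}(G_j)$ into \eqref{eq:count}, and average over $i$. The terms $C_*D_i$ average to at most $2C_*\le\xi n$, so
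\[n^2\le rn-\chi(n-|X|)-|X|+O(\xi n)\le(r-\chi+O(\xi))n.\qedhere\]
\end{proof}

\section{Embedding the tree}\label{sec:embed}

Here we prove Lemma \ref{lem:transfer}. All sizes and degrees in this section are ordinary cardinalities, and the constants are unrelated to those used above.

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Choose $\sigma\ll\rho\ll\zeta,1/Q$ and a sequence $\sigma\gg\gamma_0\gg\gamma_1\gg\cdots$. The degrees of $T$ add up to less than $2t$. So for some $j\le2/\sigma$, the vertices with degree in $[\gamma_{j+1}t,\gamma_jt)$ have total degree at most $\sigma t$. If the sequence decreases fast enough, there is room for constants
\[1/t\ll\gamma_{j+1}\ll\gamma\ll1/M\ll\delta\ll\gamma_j,\]
where $M$ bounds the number of clusters given by Szemer\'edi's regularity lemma with parameter $\delta$.

\medskip\noindent\textbf{Cutting the tree.}
We find a set $W\subseteq V(T)$ with $\#W\le12/\gamma$ and the following property. Every component of $T-W$, called a \emph{shrub}, has at most $\gamma t$ vertices, and has either one neighbor in $W$ or two neighbors at even distance at least $4$.

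Root $T$. Repeatedly put into $W$ a lowest vertex whose remaining subtree has more than $\gamma t$ vertices, and cut off that subtree. Add the root, and close $W$ under lowest common ancestors. Each shrub now has at most two neighbors. Whenever they are at odd distance, add the parent of the lower one. Then, whenever they are at distance $2$, add the vertex between them.

Split $W=W_A\cup W_B$ according to the bipartition of $T$. Each shrub is an $A$-shrub or a $B$-shrub, according to where its neighbors lie. Its vertices are \emph{odd} or \emph{even} according to their distance from those neighbors. A \emph{port} is a shrub vertex adjacent to $W$. Every port is odd and has exactly one neighbor in $W$.

Call $x\in W$ \emph{heavy} if its degree is at least $\gamma_jt$, and \emph{light} otherwise. There are at most $2/\gamma_j$ heavy vertices. At most $\sigma t+12\gamma_{j+1}t/\gamma\le2\sigma t$ ports are adjacent to light vertices.

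By K\H onig's theorem, $T$ has a vertex cover of size $\nu(T)$. The shrub vertices fall into eight classes: $A$ or $B$ (letter $a$ or $b$), odd or even (subscript $1$ or $2$), and in the cover or not ($\bullet$ or $\circ$). Let their sizes be $n_1,\dots,n_8$. We take the profile with entries $(n_i+\zeta t)/k_0$, where $k_0=\sum_i(n_i+\zeta t)\le(1+8\zeta)t$. The odd vertices of $A$-shrubs and the even vertices of $B$-shrubs make up one bipartition class of $T$, apart from vertices of $W$. The stated bounds on $\tau$ and $\nu$ follow.

\medskip\noindent\textbf{Cleaning the graph.}
Let $G$ be $T$-free. After adding isolated vertices, we may assume that it has $\lfloor Qt\rfloor$ vertices. Take a $\delta$-regular partition into between $1/\delta$ and $M$ clusters of equal size $s\ge t/(2M)$, together with an exceptional set. For an ordered edge $(v,v')$ and a cluster $U$, put
\[s_A=\#(\Gamma_G(v)\cap U),\qquad s_B=\#(\Gamma_G(v')\cap U),\qquad s_{AB}=\#\big((\Gamma_G(v)\cup\Gamma_G(v'))\cap U\big).\]
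The \emph{type} of $(v,v')$ is the list of these numbers over all clusters, rounded down to multiples of $\delta s$. There are at most $(2/\delta)^{3M}$ types. Obtain $G'$ by deleting
\begin{itemize}
\item all edges not lying in a $\delta$-regular pair of density at least $\rho$;
\item all edges $vu$ such that $v$ has fewer than $\rho s$ neighbors in $G$ in the cluster of $u$; and
\item all edges having an orientation whose type occurs fewer than $\gamma t^2$ times in $G$.
\end{itemize}
At most $\zeta t^2$ edges are deleted. Suppose that $G'$ is not blocked, and let $(v,v')$ be an ordered edge of $G'$ for which the required $w$ does not exist. We will embed $T$ in $G$.

\medskip\noindent\textbf{Assigning shrubs to clusters.}
By the minimax theorem, there are two random walks $zyxz'$ in $G'$, an $A$-walk with $z,x\in\Gamma_{G'}(v)$ and a $B$-walk with $z,x\in\Gamma_{G'}(v')$, whose total expected cost is less than $1$ for every $w$ with $\int w=1$. Here the cost is the expression minimized in $\alpha_w(v)$ or $\beta_w(v')$. Each of the eight classes corresponds to one position in one of the two walks. Let $p_i(u)$ be the probability that the position of class $i$ is occupied by $u$. Taking $w$ concentrated at $u$ gives
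\begin{equation}\label{eq:load}
\sum_i(n_i+\zeta t)p_i(u)\le\frac{k_0}k\le1-\zeta\qquad\text{for all }u.
\end{equation}
In particular $p_i(u)\le1/(\zeta t)$.

Give each shrub an independent copy of the appropriate walk. Assign each of its vertices to the cluster containing the corresponding position. Every edge of $T$ meets the cover, so the ends of a shrub edge correspond to consecutive positions. They are therefore assigned to a regular pair of density at least $\rho$.

Fix a cluster $U$, and let $s_A,s_B,s_{AB}$ refer to $(v,v')$. By \eqref{eq:load}, the expected numbers of vertices, $A$-ports, $B$-ports and ports assigned to $U$ are at most
\[(1-\zeta)s,\qquad(1-\zeta)s_A,\qquad(1-\zeta)s_B,\qquad(1-\zeta)s_{AB},\]
respectively. The expected number of ports with a light neighbor is at most $2\sigma s/\zeta$. Each count has variance at most $\gamma t^2$. By Chebyshev's inequality, we can fix an assignment in which all these bounds hold, for all $U$, up to an error of $\delta s$. If an $A$-port is assigned to $U$, then $s_A\ge\rho s$, and similarly for $B$.

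\medskip\noindent\textbf{Target sets.}
The type of $(v,v')$ occurs at least $\gamma t^2$ times. By the K\H ov\'ari--S\'os--Tur\'an theorem, we can embed $W$ in $G$ so that every pair in $W_A\times W_B$ is an ordered edge of this type. We identify $W$ with its image.

Fix a cluster $U$. By a random choice, there is a set $U^*\subseteq U\sm W$ which contains a $\zeta/2$ proportion, up to an error of $\delta s$, of $U$ and of every set $(\Gamma_G(x)\cup\Gamma_G(x'))\cap U$ with $x,x'\in W$. A port assigned to $U$ whose neighbor $x$ is light gets the \emph{target set} $\Gamma_G(x)\cap U^*$. This set has at least $\zeta\rho s/3$ vertices. That exceeds the total number of such ports by more than $\sqrt\delta s$.

We divide the other vertices assigned to $U$ into groups: one for the ports at each heavy vertex, and one for the non-ports. We want disjoint target sets in $U\sm(U^*\cup W)$ for the nonempty groups, each larger than its group by $\lceil\sqrt\delta s\rceil$. The set for the ports at $x$ must lie in $\Gamma_G(x)$.

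To check Hall's condition, take a nonempty family of groups. Let $s'=s$ if it includes the non-ports. Otherwise let $s'$ be $s_A$, $s_B$ or $s_{AB}$, according as the family involves only $W_A$, only $W_B$, or both. Then $s'\ge\rho s$. The family needs at most $(1-\zeta)s'+O(\sqrt\delta s/\gamma_j)$ vertices, and at least $(1-\zeta/2)s'-O(\delta s)$ are available to it. So the target sets exist.

\medskip\noindent\textbf{Embedding the shrubs.}
We embed the shrubs one at a time. When we start a shrub, each target set has at least $\sqrt\delta s$ unused vertices, and we call these vertices \emph{free}. Root the shrub at a port, and embed it from the root down. Each vertex is placed on an unused vertex of its target set which is adjacent to the image of its parent, if it has one. We also require its image to have at least $(\rho-\delta)\sqrt\delta s$ free neighbors in the target set of each child.

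The children of a vertex have at most three different target sets. So by regularity the last requirement excludes at most $3\delta s$ vertices. Since $(\rho-\delta)\sqrt\delta s>3\delta s+\gamma t$, a choice is always available. Each port is placed next to its neighbor in $W$, and we obtain a copy of $T$ in $G$. This contradiction shows that $G'$ is blocked.
\end{proof}

\section{Conclusion and open problems}

Both theorems are asymptotic in $t$ and need many colors, and we have not tried to estimate $r_0$. When $r-1$ divides $t-1$, Example \ref{ex:lower}(i) suggests an exact form of Theorem \ref{thm:main1}.

\begin{problem}
Suppose that $r\ge r_0(\ep)$ and that an affine plane of order $r-1$ exists. Is $R_r(T)=(r-1)(t-1)+1$ for all large trees with $\ep t\le t_2\le(\frac12-\ep)t$ and $(r-1)\mid(t-1)$?
\end{problem}

For balanced trees, our error term tends to $0$ only as $r$ grows. So Corollary \ref{cor:random} does not determine the coefficient for any one value of $r$.

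\begin{problem}
For fixed large $r$, do almost all trees satisfy $R_r(T)=(r-1+o(1))t$?
\end{problem}

Finally, Example \ref{ex:lower}(iii) shows that the coefficient in Theorem \ref{thm:main1} changes once $t_2/t<1/r$, at least for even $r$. It would be interesting to know whether $r_0(\ep)=O(1/\ep)$ suffices, and what $R_r(T)/t$ is for unbalanced trees when no affine plane of order $r-1$ exists.

\end{document}
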